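\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mb}{\overline m_2}
\renewcommand{\phi}{\varphi}

\title{Online Ramsey Games via second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edges of $K_n$ arrive in random order, and a player has to give each of them one of $r$ colors before she sees the next. She loses when some color class contains a fixed graph $F$. Noever determined the typical duration of this game for every $r$ and a family of $2$-balanced graphs $F$, using sparse regularity and hypergraph containers.

We give a short proof of his theorem. The upper bound is derived from Ramsey's theorem and second moment estimates alone, and the argument does not need $F$ to be $2$-balanced.
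\end{abstract}

\section{Introduction}

In the \emph{online $F$-avoidance game with $r$ colors} the edges of $K_n$ are shown to a player, Painter, one per round and in uniformly random order. She gives each edge one of $r$ colors when it arrives, and she loses as soon as there is a monochromatic copy of $F$. A function $N_0(F,r,n)$ is a \emph{threshold} for the game if, with probability $1-o(1)$, a suitable strategy lasts $N$ rounds when $N\ll N_0$, while any given strategy loses within $N$ rounds when $N\gg N_0$.

The game goes back to Friedgut, Kohayakawa, R\"odl, Ruci\'nski and Tetali \cite{FKRRT}, who found the threshold $n^{4/3}$ for triangles and two colors. The general results are stated in terms of the densities
\[
\mb^1(F)=\max_{H\subseteq F}\frac{e_H}{v_H},\qquad
\mb^{j}(F)=\max_{H\subseteq F}\frac{e_H}{v_H-2+1/\mb^{j-1}(F)}\quad(j\ge2),\qquad
m_2(F)=\max_{H\subseteq F}\frac{e_H-1}{v_H-2},
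\]
where $e_H\ge1$ throughout and $v_H\ge 3$ in the last maximum. Marciniszyn, Sp\"ohel and Steger established a general lower bound.

\begin{theorem}[\cite{MSSlower}]\label{thm:lower}
If $F$ is not a forest and $r\ge1$, then the game has a threshold, and $N_0(F,r,n)\ge n^{2-1/\mb^r(F)}$.
\end{theorem}

In \cite{MSSupper} they showed that this bound is tight for $r=2$ whenever
\begin{equation}\label{eq:hyp}
F\text{ has a subgraph $F_-$ with $e_F-1$ edges and } m_2(F_-)\le\mb^2(F),
\end{equation}
as is the case for cliques and cycles. Belfrage, M\"utze and Sp\"ohel \cite{BMS} obtained upper bounds for any number of colors from a deterministic two-player game. With their method Balogh and Butterfield \cite{BB} separated the online from the offline threshold for triangles. The first tight bounds for $r\ge3$ are due to Noever.

\begin{theorem}[\cite{Noever}]\label{thm:noever}
If $F$ is $2$-balanced (that is, $F$ itself attains $m_2(F)$), is not a tree and satisfies \eqref{eq:hyp}, then $N_0(F,r,n)=n^{2-1/\mb^r(F)}$ for every $r$.
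\end{theorem}

His proof, the only one we know of, uses the container theorem to establish a rooted version of the K\L R conjecture. It combines this with the sparse regularity lemma, Spencer's extension counts and a density analysis of a recursively defined family of graphs. We give a proof that needs none of these, and that yields a more general statement.

\begin{theorem}\label{thm:main}
If $F$ is not a forest and satisfies \eqref{eq:hyp}, then for every $r\ge1$
\[ N_0(F,r,n)=n^{2-1/\mb^r(F)}. \]
\end{theorem}

This contains Theorem~\ref{thm:noever} up to a trivial case. A $2$-balanced forest other than a tree has maximum degree one, so $\mb^r(F)=1/2$. Its threshold is indeed $1$, because the first $re_F$ edges are disjoint with probability $1-o(1)$. As in \cite{Noever}, the lower bound in Theorem~\ref{thm:main} is Theorem~\ref{thm:lower}, and the task is to prove the upper bound.

We keep the plan of \cite{Noever}, which extends that of \cite{FKRRT,MSSupper}. Suppose that many pairs of vertices are blocked for $k-1$ colors, in the sense that each of these colors would complete a copy of $F$. The blocked pairs that arrive as edges must receive other colors. Among these edges we find monochromatic copies of $F_-$ whose missing edge is again a blocked pair. This pair is then blocked for $k$ colors.

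The difference lies in how the copies of $F_-$ are found. We build them one edge at a time, placing each new edge on a pair that extends many partial copies. This idea is due to R\"odl and Ruci\'nski \cite{RR}. We enlarge the set of such pairs by applying an induction hypothesis to its complement, as in the work of Schacht \cite{Schacht} and of Friedgut, R\"odl and Schacht \cite{FRS}. Those papers treat offline problems, and they need exponentially small error probabilities for a union bound over the adversary's choices. Painter, however, commits to her colors before she sees the next edges, a fact also exploited in \cite{BMS}. We can therefore condition on her choices, and constant success probability is enough. All that we have to remember about a set of blocked pairs is one first moment bound and one second moment bound.

\subsection{Preliminaries and Notation}

Fix $F$ and $r$ as in Theorem~\ref{thm:main}. Let $V(F)=[v]=\{1,\dots,v\}$ and let $f_1,\dots,f_{e_F}$ be the edges of $F$, where $f_1$ is the edge missing from $F_-$. For $U\subseteq[v]$ let $e(U)$ be the number of edges of $F[U]$. A \emph{pair} is an edge of $K_n$, and graphs on $[n]$ are identified with their edge sets. A \emph{copy} is an increasing map $\phi\colon[v]\to[n]$. For a nonnegative function $X$ on pairs or on copies, $|X|$ is the sum of its values. The \emph{projection} of a function $X$ on copies to an edge $f$ of $F$ is the function on pairs given by
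\[ X^f(a)=n^{2-v}\sum_{\phi\colon\phi(f)=a}X(\phi). \]

Put $p=n^{-1/\mb^r(F)}$. We play the game in \emph{phases}. Each phase samples a fresh binomial random graph $G_{n,p}$ and shows Painter, in random order, those of its edges that she has not yet seen. By symmetry the edges arrive in uniformly random order. We fix Painter's strategy, and by conditioning on her random choices we assume that it is deterministic. A \emph{position} is the full record of finitely many phases. Phases continue to be sampled after she has lost. Constants never depend on $n$, the strategy or the position.

Call a graph $Z$ on $[n]$ \emph{$(s,\eps)$-Ramsey} if, whenever $Z$ is a union of $s$ graphs, one of them contains at least $\eps n^v$ cliques of order $v$. We need three simple facts.
\begin{enumerate}
\item[(R1)] For every $s$ there is $\eps>0$ such that $K_n$ is $(s,\eps)$-Ramsey for large $n$. Indeed, if $T$ is the $s$-color Ramsey number of $K_v$, then averaging over $T$-sets gives $\binom nv/\big(s\binom Tv\big)$ cliques in one of the graphs.
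\item[(R2)] If a $(ts,\eps)$-Ramsey graph is a union of $t$ graphs, then one of these is $(s,\eps)$-Ramsey. Otherwise we could split each of them into $s$ graphs with too few cliques.
\item[(R3)] An $(s,\eps)$-Ramsey graph is $(s',\eps)$-Ramsey for $s'\le s$. In particular it has at least $\eps n^v$ cliques of order $v$, and hence at least $\eps n^2$ edges.
\end{enumerate}

\subsubsection{Comparing second moments}

\begin{definition}
Let $X,X'$ be nonnegative random functions on the same finite set. We write $X\preceq_K X'$ if\/ $\E|gX|^2\le K\,\E|gX'|^2$ for every deterministic function $g\ge0$.
\end{definition}

The relation is preserved when $X$ is decreased, and when a fixed linear map with nonnegative coefficients, such as a projection, is applied to both sides. If it holds conditionally on every outcome of some phases, with $X'$ independent of the game, then it holds unconditionally. It also behaves well under sums and products.

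\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item[(i)] If $X_1,\dots,X_L\preceq_K X'$, then $X_1+\dots+X_L\preceq_{L^2K}X'$.
\item[(ii)] Let $X',Y'$ be independent of each other and of the game. Suppose that $X\preceq_KX'$, that $X$ is determined by the first $t$ phases, and that $Y\preceq_LY'$ conditionally on every outcome of these phases. Then $XY\preceq_{KL}X'Y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the triangle inequality in $L^2$. For (ii) we have
\[ \E|gXY|^2\le L\,\E|gXY'|^2\le KL\,\E|gX'Y'|^2. \]
In the first step we condition on the first $t$ phases and use the test function $gX$. In the second we condition on $Y'$ and use the test function $gY'$.
\end{proof}

We shall compare everything with auxiliary random graphs, which are always independent of each other and of the game. For $0<q\le1$ let $\xi_q$ be $1/q$ times the indicator function of $G_{n,q}$. Thus $\E[\xi_q(a)\xi_q(b)]$ equals $1/q$ if $a=b$ and $1$ otherwise, and a product $\xi_q\xi_{q'}$ is distributed as $\xi_{qq'}$. For a sequence $\rho=(\rho_1,\dots,\rho_\ell)$ in $(0,1]$ with $0\le\ell\le e_F$ put
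\[
\Xi_\rho(\phi)=\prod_{i\le\ell}\xi_{\rho_i}(\phi(f_i))\qquad\text{and}\qquad
\rho(U)=\prod_{i\le\ell\colon f_i\subseteq U}\rho_i,
\]
with a separate random graph for each $i$.

Let $U\subseteq[v]$ be the set on which two copies $\phi,\psi$ agree. Copies are increasing, so $\phi(f)=\psi(f)$ exactly when $f\subseteq U$. Hence $\E[\Xi_\rho(\phi)\Xi_\rho(\psi)]=1/\rho(U)$. A given $U$ arises from at most $n^{2v-|U|}$ choices of $(\phi,\psi)$, and from at most $n^{2(v-2)-|U\setminus f|}$ choices with $\phi(f)=a$ and $\psi(f)=b$. Therefore
\begin{align}
\E|\Xi_\rho|^2&\le n^{2v}\sum_{U\subseteq[v]}\frac1{n^{|U|}\rho(U)},\label{eq:total}\\
\E\big[\Xi_\rho^f(a)\,\Xi_\rho^f(b)\big]&\le\sum_U\frac1{n^{|U\setminus f|}\rho(U)}.\label{eq:rooted}
\end{align}
The sum in \eqref{eq:rooted} is over the sets $U$ that contain $f$ if $a=b$, and over those that do not contain $f$ if $a\ne b$.

\subsubsection{A Ramsey type statement for online colorings}

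A \emph{target} $(A,q)$ consists of a density $q=q(n)\in(0,1]$ and a graph $A$ on $[n]$ that is determined by the current position and never loses edges. A color class is an example of such a graph. A \emph{pattern} is a sequence of targets $P=((A_1,\rho_1),\dots,(A_\ell,\rho_\ell))$ with $0\le\ell\le e_F$, and we write $\Xi_P=\Xi_\rho$. A pattern asks for copies that map $f_i$ into $A_i$ for all $i\le\ell$. The next definition says what it means for the game to produce many well-distributed pairs or copies of the requested kind.

\begin{definition}\label{def:witness}
Fix a position, on which all expectations are conditioned, a graph $Z$ on $[n]$ and an integer $K\ge1$. A \emph{$K$-witness in $Z$} is a nonnegative random function, determined by the next $K$ phases, with the following properties.
\begin{itemize}
\item For a target $(A,q)$, it is a function $w$ on pairs, supported on $Z\cap A$, with
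\[ \E|w|\ge n^2/K\qquad\text{and}\qquad w\preceq_K\xi_q. \]
\item For a pattern $P$, it is a function $X$ on copies, supported on those $\phi$ with $\phi(F)\subseteq Z$ and $\phi(f_i)\in A_i$ for all $i\le\ell$, with
\[ \E|X|\ge n^v/K\qquad\text{and}\qquad X\preceq_K\Xi_P. \]
\end{itemize}
The graphs $A$ and $A_i$ are taken at the end of the $K$ phases.
\end{definition}

A witness remains a witness if $K$ or $Z$ is enlarged.

\begin{definition}
A finite family of targets or of patterns is \emph{unavoidable} if there is an $s$ such that for every $\eps>0$ there is a $K$ with the following property. For every position and every $(s,\eps)$-Ramsey graph $Z$, some member of the family has a $K$-witness in $Z$.
\end{definition}

The member may depend on the position and on $Z$, but it is chosen before the next phases are sampled. Finally, call a pattern \emph{admissible} if
\begin{equation}\label{eq:adm}
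n^{|U|-2}\prod_{h<i\colon f_h\subseteq U}\rho_h\ge1\qquad\text{for all $i\le\ell$ and all $U$ with $f_i\subseteq U\subseteq[v]$.}
\end{equation}
For $i=1$ this always holds. For any $i$ it follows from $n^{|U|-2}\rho(U)\ge\rho_i$, since all densities are at most $1$. The following theorem turns unavoidable targets into unavoidable patterns. We prove it in Section~\ref{sec:build}.

\begin{theorem}\label{thm:build}
Let $P_1,\dots,P_d$ be admissible patterns. Suppose that every family obtained by choosing one target from each $P_\lambda$ is unavoidable. Then the family $P_1,\dots,P_d$ is unavoidable.
\end{theorem}

\section{Proof of Main Theorem}

Let $G_c$ be the graph of edges that have color $c$. Once Painter has lost, we set $G_c=K_n$ for all $c\in[r]$ instead. For $S\subseteq[r]$ let $B_S$ be the graph of pairs \emph{blocked} for $S$. These are the pairs $a$ such that for every $c\in S$ some copy $\phi$ has $\phi(f_1)=a$ and $\phi(f_i)\in G_c$ for all $i\ge2$. The graphs $G_c$ and $B_S$ never lose edges, and $B_\emptyset=K_n$. For $S\ne[r]$ we have:
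\begin{equation}\label{eq:forced}
\text{a pair of $B_S$ that is sampled in a phase lies in $\textstyle\bigcup_{c\notin S}G_c$ after that phase.}
\end{equation}
Indeed, if Painter has lost by then, this holds by our convention. Otherwise the pair has been colored, in this phase or earlier, and a color from $S$ would give a monochromatic $F$.

The relevant densities are
\[
p_j=n^{-1/\mb^j(F)}\quad(1\le j\le r),\qquad p_\infty=n^{-1/m_2(F)},\qquad q_k=p_{r-k}/p\quad(0\le k\le r-1),
\]
so that $p=p_r$. Our key lemma says that Painter cannot avoid blocking pairs for $k$ colors with density $q_k$.

\begin{lemma}\label{lem:blocked}
For every $0\le k\le r-1$, the targets $(B_S,q_k)$ with $|S|=k$ form an unavoidable family.
\end{lemma}

We also use the following inequalities, which are checked in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:dens}
Let $U\subseteq[v]$ satisfy $e(U)\ge1$. Then
\begin{enumerate}
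\item[(a)] $1/n\le p_1\le\dots\le p_r\le p_\infty\le q_{r-1}\le\dots\le q_0=1$,
\item[(b)] $n^{|U|}p_1^{e(U)}\ge1$ and $n^{|U|-2}p_\infty^{e(U)-1}\ge1$,
\item[(c)] $n^{|U|-2}p_j^{e(U)}\ge p_{j-1}$ for $2\le j\le r$,
\item[(d)] $n^{|U|-2}p_j^{e(U)}\ge p_j$ for $2\le j\le r$, provided that $f_1\not\subseteq U$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each set $S$ of $r-1$ colors let $P_S$ be the pattern that repeats the target $(B_S,q_{r-1})$ exactly $e_F$ times. Since $q_{r-1}\ge p_\infty$, it is admissible by Lemma~\ref{lem:dens}(b). By Lemma~\ref{lem:blocked} and Theorem~\ref{thm:build} these patterns form an unavoidable family. So by (R1) there is a constant $K$ such that, for large $n$ and from any position, some $P_S$ has a $K$-witness $X$ in $K_n$.

After these $K$ phases play $e_F$ more. Let $\eta_i$ be $1/p$ times the indicator function of the graph sampled in the $i$-th of them, and put
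\[ W(\phi)=X(\phi)\prod_{i\le e_F}\eta_i(\phi(f_i)). \]
If $W(\phi)>0$, then by \eqref{eq:forced} all edges of $\phi(F)$ lie in $G_c$, where $c$ is the only color outside $S$. Hence Painter has lost whenever $|W|>0$.

We have $\E|W|=\E|X|\ge n^v/K$. Since $q_{r-1}p=p_1$, Lemma~\ref{lem:rules}(ii) gives $W\preceq_K\Xi_{(p_1,\dots,p_1)}$. Thus $\E|W|^2\le2^vKn^{2v}$ by \eqref{eq:total} and Lemma~\ref{lem:dens}(b). By the Cauchy--Schwarz inequality,
\[ \Pr\big[|W|>0\big]\ge\frac{(\E|W|)^2}{\E|W|^2}\ge\frac1{2^vK^3}. \]

This holds from every position, so Painter survives $t(K+e_F)$ phases with probability at most $(1-2^{-v}K^{-3})^t$. Given $N\gg n^2p$, choose $t\to\infty$ with $tn^2p=o(N)$. By Markov's inequality these phases present at most $N$ edges with probability $1-o(1)$. Hence Painter loses within $N$ rounds with probability $1-o(1)$. Together with Theorem~\ref{thm:lower} this proves the theorem.
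\end{proof}

\subsection{Proof of Lemma~\ref{lem:blocked}}

We use induction on $k$. For $k=0$ the only target is $(K_n,1)$, and by (R3) the indicator function of $Z$ is a $\lceil1/\eps\rceil$-witness.

Let $1\le k\le r-1$ and put $j=r-k+1\ge2$, so that $q_{k-1}=p_j/p$ and $q_k=p_{j-1}/p$. For every set $S$ of $k-1$ colors and every color $c\notin S$ consider the pattern
\[ P_{S,c}=\big((B_S,q_{k-1}),\,(G_c,p_j),\dots,(G_c,p_j)\big) \]
of length $e_F$. We apply Theorem~\ref{thm:build} to these patterns and then project to $f_1$.

\paragraph{The patterns are admissible.}
Let $\rho$ be their common sequence of densities. Then $\rho(U)$ equals $p_j^{e(U)}/p$ if $f_1\subseteq U$ and $p_j^{e(U)}$ otherwise. By Lemma~\ref{lem:dens}(c) and (d),
\begin{equation}\label{eq:cases}
n^{|U|-2}\rho(U)\ge
\begin{cases}
q_k&\text{if }f_1\subseteq U,\\
p_j&\text{if $f_1\not\subseteq U$ and $e(U)\ge1$.}
\end{cases}
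\end{equation}
As $q_k\ge p_j$ by Lemma~\ref{lem:dens}(a), this gives \eqref{eq:adm} for all $i\ge2$.

\paragraph{Every choice of targets is unavoidable.}
Take $s$, and for given $\eps$ take $K$, from the induction hypothesis. Fix a position and an $(s,\eps)$-Ramsey graph $Z$. Some target $(B_S,q_{k-1})$ has a $K$-witness $w$ in $Z$. After these $K$ phases play one more, and let $\eta$ be $1/p$ times the indicator function of the graph sampled in it. Then $\E|w\eta|\ge n^2/K$, and $w\eta\preceq_K\xi_{p_j}$ by Lemma~\ref{lem:rules}(ii).

By \eqref{eq:forced} the function $w\eta$ is supported on $\bigcup_{c\notin S}G_c$. So there is a fixed $c\notin S$ for which its restriction to $G_c$ has expected sum at least $n^2/(rK)$. As $rK\ge K+1$, this restriction is an $rK$-witness for $(G_c,p_j)$. We have found one pattern $P_{S,c}$ all of whose targets have $rK$-witnesses in $Z$. This verifies the hypothesis of Theorem~\ref{thm:build}.

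\paragraph{Projection.}
By Theorem~\ref{thm:build} the patterns $P_{S,c}$ form an unavoidable family. It remains to show that if $X$ is a $K$-witness for $P_{S,c}$ in $Z$, for any $K$ and $Z$, then $X^{f_1}$ is a $2^vK$-witness for $(B_{S\cup\{c\}},q_k)$ in $Z$.

By definition $X^{f_1}$ is supported on $Z\cap B_{S\cup\{c\}}$, and it satisfies $\E|X^{f_1}|\ge n^2/K$ and $X^{f_1}\preceq_K\Xi_\rho^{f_1}$. Consider the denominators $n^{|U\setminus f_1|}\rho(U)$ in \eqref{eq:rooted}.
\begin{itemize}
\item If $f_1\subseteq U$, the denominator is at least $q_k$ by \eqref{eq:cases}.
\item If $f_1\not\subseteq U$ and $e(U)\ge1$, then $|U\setminus f_1|\ge|U|-1$, so by \eqref{eq:cases} it is at least $np_j\ge1$.
\item If $e(U)=0$, then $\rho(U)=1$ and it is at least $1$.
\end{itemize}
Hence $\E[\Xi_\rho^{f_1}(a)\,\Xi_\rho^{f_1}(b)]\le2^v\,\E[\xi_{q_k}(a)\,\xi_{q_k}(b)]$ for all pairs $a,b$. Multiplying by $g(a)g(b)$ and summing gives $\Xi_\rho^{f_1}\preceq_{2^v}\xi_{q_k}$, and so $X^{f_1}\preceq_{2^vK}\xi_{q_k}$. \qed

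\subsection{Auxiliary Lemma}\label{sec:aux}

The inequalities of Lemma~\ref{lem:dens} are elementary and are also used in \cite{Noever}, from where we take in particular the use of $m_2(F)\le2\mb^1(F)$.

\begin{proof}[Proof of Lemma~\ref{lem:dens}]
Parts (b) and (c) restate the definitions of $\mb^1(F)$, $m_2(F)$ and $\mb^j(F)$.

For (a) put $\alpha_0=2$, $\alpha_j=1/\mb^j(F)$ and $\beta=1/m_2(F)$. Since $F$ contains a cycle, $\alpha_1\le1$ and $\beta\le1$. For all $j\ge1$,
\[ \alpha_j=\min_{H\subseteq F,\ e_H\ge1}\frac{v_H-2+\alpha_{j-1}}{e_H}. \]
Taking a single edge for $H$ shows that $\alpha_j\le\alpha_{j-1}$. Every $H$ in the minimum satisfies $v_H-2\ge\beta(e_H-1)$, so $\alpha_j\ge\beta$ by induction. Thus $1/n\le p_1\le\dots\le p_r\le p_\infty$ and $q_{r-1}\le\dots\le q_0=1$. The ratio $(e_H-1)/(v_H-2)$ is at most $2e_H/v_H$ if $v_H\ge4$, and at most $2$ if $v_H=3$. Hence $m_2(F)\le2\mb^1(F)$, that is, $p_1\ge p_\infty^2$. This gives $q_{r-1}=p_1/p_r\ge p_\infty$.

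In (d) all edges of $F[U]$ belong to $F_-$. So \eqref{eq:hyp} yields $n^{|U|-2}p_2^{e(U)-1}\ge1$, and we conclude using $p_j\ge p_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:build}}\label{sec:build}

We use induction on the total length of the patterns. If one of them is empty, then by (R3) the indicator function of the copies $\phi$ with $\phi(F)\subseteq Z$ is a $\lceil1/\eps\rceil$-witness for it.

So let every $P_\lambda$ have length $\ell_\lambda\ge1$. Write $T_\lambda$ for its last target, $f(\lambda)=f_{\ell_\lambda}$ for the corresponding edge of $F$, and $P_\lambda^-$ for the pattern with this last entry removed. Let $\mathcal A_0$ be the family $T_1,\dots,T_d$, which is unavoidable by assumption. For $\lambda\in[d]$ let $\mathcal A_\lambda$ be the family $P_1,\dots,P_d$ with $P_\lambda$ replaced by $P_\lambda^-$. It inherits both hypotheses of the theorem, so it is unavoidable by induction.

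Choose an $s$ that works for all of $\mathcal A_0,\dots,\mathcal A_d$ and, given $\eps$, a $K$ that works for all of them. Put
\[ \delta=\frac1{2^{v+2}K^3}\qquad\text{and}\qquad L=d/\delta. \]
Fix a position and a $((d+1)s,\eps)$-Ramsey graph $Z$. We show that some $P_\mu$ has a $4dL^2K^2$-witness in $Z$.

\paragraph{The procedure.}
For each $\lambda\in[d]$ we maintain a function $Y_\lambda$ on copies, initially zero, in which we add up witnesses for $P_\lambda^-$. The pairs that extend many of these partial copies form the graph
\[ R_\lambda=\big\{a\colon Y_\lambda^{f(\lambda)}(a)\ge1/K\big\}. \]
We proceed in steps of $K$ phases each. At the start of a step, $Z$ is the union of the graphs
\[ Z_0=Z\cap R_1\cap\dots\cap R_d\qquad\text{and}\qquad Z_\lambda=Z\setminus R_\lambda\quad(\lambda\in[d]). \]
By (R2) some $Z_\lambda$ with $0\le\lambda\le d$ is $(s,\eps)$-Ramsey. Hence, from the current position, some member of $\mathcal A_\lambda$ has a $K$-witness in $Z_\lambda$. We choose $\lambda$, the member and the witness by any fixed rule, and then play the $K$ phases. There are three types of step.
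\begin{enumerate}
\item[(1)] $\lambda=0$ and we have a witness $w$ for some $T_\mu$. We output $\phi\mapsto Y_\mu(\phi)\,w(\phi(f(\mu)))$ with label $\mu$ and stop.
\item[(2)] $\lambda\ge1$ and we have a witness for some $P_\mu$ with $\mu\ne\lambda$. We output it with label $\mu$ and stop.
\item[(3)] $\lambda\ge1$ and we have a witness $Y$ for $P_\lambda^-$. We add $Y$ to $Y_\lambda$ and continue.
\end{enumerate}
The type and the label of a step are determined at its start.

\paragraph{The procedure is likely to stop.}
Condition on the start of a step of type (3) and let $D=Y^{f(\lambda)}$. Then $\E|D|\ge n^2/K$. Since $Y\preceq_K\Xi_{P_\lambda^-}$, inequality \eqref{eq:rooted} with $a=b$ and condition \eqref{eq:adm} with $i=\ell_\lambda$ give $\E[D(a)^2]\le2^vK$ for every pair $a$.

Let $M$ be the number of pairs with $D(a)\ge1/K$. The other pairs contribute at most $n^2/(2K)$ to $|D|$. So by the Cauchy--Schwarz inequality,
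\[
\Big(\frac{n^2}{2K}\Big)^2\le\Big(\E\sum_{a\colon D(a)\ge1/K}D(a)\Big)^2\le\E[M]\cdot\E\sum_aD(a)^2\le\E[M]\cdot2^vKn^2,
\]
that is, $\E[M]\ge\delta n^2$. As $D$ is supported on $Z_\lambda$, these $M$ pairs lie outside $R_\lambda$ before the step, and they lie in $R_\lambda$ after it.

The graphs $R_1,\dots,R_d$ only grow, and together they have at most $dn^2/2$ edges. If $\pi$ is the probability that the first $L$ steps are all of type (3), it follows that $\pi L\delta n^2\le dn^2/2$, and so $\pi\le1/2$. We can therefore fix $i\le L$, $\mu\in[d]$ and one of the types (1), (2) such that the event $\mathcal E$ that the procedure stops in step $i$, with this type and with label $\mu$, has probability at least $1/(4dL)$. Let $X$ be the output if $\mathcal E$ occurs and zero otherwise. It is determined by the first $LK$ phases after the fixed position.

\paragraph{The output is a witness for $P_\mu$.}
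The graphs in the targets never lose edges and every $Z_\lambda$ is contained in $Z$. Hence $X$ has the support required in Definition~\ref{def:witness}.

For the first moment, condition on a position at the start of step $i$ for which $\mathcal E$ holds. In type (2) the expectation of $|X|$ is at least $n^v/K$. In type (1) the function $w$ is supported on $R_\mu$, so
\[ |X|=n^{v-2}\sum_aY_\mu^{f(\mu)}(a)\,w(a)\ge\frac{n^{v-2}}K\,|w|, \]
which has expectation at least $n^v/K^2$. In both cases, removing the conditioning gives $\E|X|\ge n^v/(4dLK^2)$.

We turn to the second moment. In type (2), conditionally on the start of step $i$, either $X=0$ or $X\preceq_K\Xi_{P_\mu}$. Hence $X\preceq_K\Xi_{P_\mu}$.

In type (1), let $Y_{\mu,h}$ be the function added to $Y_\mu$ in step $h$, or zero if there is none. Conditioning on the start of step $h$ shows in the same way that $Y_{\mu,h}\preceq_K\Xi_{P_\mu^-}$. By Lemma~\ref{lem:rules}(i),
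\[ \sum_{h<i}Y_{\mu,h}\preceq_{L^2K}\Xi_{P_\mu^-}, \]
and this sum is determined before step $i$. Set $w=0$ outside $\mathcal E$. Then $X$ is the product of this sum and the function $\phi\mapsto w(\phi(f(\mu)))$. Conditionally on the start of step $i$ we have $w\preceq_K\xi_q$, where $q$ is the density of $T_\mu$, and this persists when both sides are composed with $\phi\mapsto\phi(f(\mu))$. Since $\Xi_{P_\mu^-}(\phi)\,\xi_q(\phi(f(\mu)))=\Xi_{P_\mu}(\phi)$, Lemma~\ref{lem:rules}(ii) gives $X\preceq_{L^2K^2}\Xi_{P_\mu}$.

Thus $X$ is a $4dL^2K^2$-witness for $P_\mu$ in $Z$, which completes the induction. \qed

\end{document}
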